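\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The integral span of the $(c,d)$-symbols on $X_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukaya, Kato and Sharifi showed that their $(c,d)$-symbols generate certain primitive eigenspaces of the $p$-adic relative homology of $X_1(N)$ when $p\nmid\varphi(N)$. We determine the span of these symbols exactly, over $\Z$ and at every level $N\ge4$. It contains all of $H_1(X_1(N),\Z)$ if $24\nmid N$, and meets it in a subgroup of index $2$ if $24\mid N$. The rest of the cokernel is an explicit finite group attached to the cusps. Consequently the values of the zeta map on closed cycles are integral, up to a factor $2$ when $24\mid N$. We also correct one assertion of the original theorem.
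\end{abstract}

\section{Introduction}

Let $N\ge4$, and let $V_N$ be the set of pairs $(u,v)\in(\Z/N)^2$ generating the unit ideal. By Manin's theorem \cite{M}, the group $H_N=H_1(X_1(N),\mathrm{cusps};\Z)$ is presented by generators $[u:v]$, for $(u,v)\in V_N$, and relations
\begin{equation}\label{manin}
[u:v]=[-u:-v]=-[-v:u],\qquad [u:v]=[u:u+v]+[u+v:v].
\end{equation}
Here $[u:v]$ is the path from $\gamma0$ to $\gamma\infty$, where $\gamma\in\mathrm{SL}_2(\Z)$ has bottom row $(u,v)$ modulo $N$. Put $\langle n\rangle[u:v]=[nu:nv]$ and $S_N=H_1(X_1(N),\Z)\subset H_N$.

For integers $c,d>1$ prime to $6N$, Fukaya, Kato and Sharifi \cite{FKS} define
\[
{}_{c,d}[u:v]=c^2d^2[u:v]-c^2[u:dv]-d^2[cu:v]+[cu:dv].
\]
Let $C_N\subset H_N$ be the $\Z$-span of all these symbols. It is of interest because the zeta map sends $(c,d)$-symbols to integral Beilinson--Kato elements. (The symbols of \cite{FKS} differ from ours by the Atkin--Lehner involution. This affects only the labelling of cusps and Hecke operators.)

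\subsection{Previous results}

Let $p\ge5$, let $p\nmid M\varphi(M)$, and let $N=M$ or $Mp$. Let $\theta\ne\omega^2$ be an even character of conductor divisible by $M$, where $\omega$ is the Teichm\"uller character. Theorem 1.1.1 of \cite{FKS} makes two assertions about the $\theta$-part of $(H_N/C_N)\otimes\Z_p$: it is generated by $[1:p]$, and it vanishes if $\theta\omega^{-2}$ is ramified at $p$. Theorem 1.1.2 there says that its Eisenstein part vanishes. Theorem 2.1.6(c) bounds the cokernel for $p=3$ and primitive $\theta$.

As far as I know, these remain the best results on $C_N$. Later work concerns the zeta map itself; see \cite{S} for a survey. Sharifi and Venkatesh \cite{SV} construct it on $S_N$ after inverting $30N$, and construct a version depending on an auxiliary prime after inverting $30$. Brunault \cite{B} proves the Manin relations for Beilinson--Kato elements after inverting $6N$. Xu \cite{X} proves them integrally after multiplication by explicit integers divisible by powers of $N$.

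\subsection{New results}

Write $(u|v)$ for the cusp $\gamma0$. The identifications among these cusps are generated by $(u|v)=(u+v|v)=(-u|{-v})$. Let $D_N$ be the free abelian group on the cusps. The map
\[
\partial\colon H_N\to D_N,\qquad \partial[u:v]=(u|v)-(-v|u),
\]
has kernel $S_N$, and its image is the group $D_N^0$ of divisors of degree zero. Let $\nabla D_N$ be the span of the elements
\[
\nabla_{c,d}(u|v)=c^2d^2(u|v)-c^2(u|dv)-d^2(cu|v)+(cu|dv).
\]
For $a\ge1$ put $G_a=(\Z/a)^\times$, $n_a=|G_a/\{\pm1\}|$ and $w_a=\operatorname{lcm}(24,2a)$.

\begin{theorem}\label{main}
Let $N\ge4$ be arbitrary.
\begin{enumerate}
\item[(a)] The group $E_N=S_N/(S_N\cap C_N)$ is trivial if $24\nmid N$, and has order $2$ if $24\mid N$.
\item[(b)] There is an exact sequence
\[
0\to E_N\to H_N/C_N\xrightarrow{\ \partial\ }D_N/\nabla D_N\xrightarrow{\deg}\Z/576\to0 .
\]
\item[(c)] Put $e_{a,b}=1$ if $a,b>2$, and $e_{a,b}=0$ otherwise. Then
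\[
D_N/\nabla D_N\cong\bigoplus_{ab=N}\Bigl(\Z/w_aw_b\oplus(\Z/w_a)^{n_b-1}\oplus(\Z/w_b)^{n_a-1}\oplus(\Z/2)^{e_{a,b}}\Bigr).
\]
\end{enumerate}
\end{theorem}

At a prime $p\ge5$, one auxiliary integer is enough to obtain all closed cycles.

\begin{theorem}\label{single}
Let $N=Mp^r$ with $p\ge5$, $p\nmid M$ and $r\ge1$. Let $c>1$ be prime to $6N$, congruent to $1$ modulo $M$, and a primitive root modulo $p^2$. Then $S_N\otimes\Z_p$ lies in the $\Z_p$-span of the symbols ${}_{c,c}[u:v]$.
\end{theorem}

In the setting of \cite{FKS} we obtain the exact cokernel for every character. Let $\mathcal O_\theta$ be the $\Z_p$-algebra generated by the values of $\theta$.

\begin{corollary}\label{eigen}
Let $N=Mp$ with $p\ge5$ and $p\nmid M\varphi(M)$. Let $\theta$ be any even character of $G_N$, and let $\mathfrak f$ be the conductor of $\theta\omega^{-2}$. The $\theta$-part of $(H_N/C_N)\otimes\Z_p$ is zero if $p\mid\mathfrak f$. Otherwise it is $(\mathcal O_\theta/p)^{2t}$, where $t$ is the number of divisors of $M/\mathfrak f$. If $\mathfrak f=M>1$, the classes of $[1:p]$ and $[1:M]$ form a basis.
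\end{corollary}

\begin{remark}
Thus the first assertion of \cite[Theorem 1.1.1]{FKS} fails when $\mathfrak f=M>1$: the generator $[1:M]$ must be added. For a direct check, take $p=7$, $M=5$ and $\psi=\left(\frac{\cdot}{5}\right)$. The rule
\[
[u:v]\longmapsto v^2\psi(u)\mathbf 1_{5\mid v}-u^2\psi(v)\mathbf 1_{5\mid u}\in\F_7
\]
respects \eqref{manin}, has character $\omega^2\psi$, and kills $C_{35}$ and $[1:7]$. It sends $[1:5]$ to $4$. The gap is in \cite[Lemma 2.3.2(b)]{FKS}, which fails when the conductor of the character $\rho$ there divides $g$. The second assertion of that theorem and the Eisenstein theorem, on which the applications in \cite{FKS} rest, are correct and are reproved here.
\end{remark}

In our normalization, the Eisenstein ideal of \cite{FKS} contains $T_\ell-\ell-\langle\ell\rangle$ for all primes $\ell\nmid N$. Their Eisenstein theorem holds with no condition on the level or the conductor, and without the operators $U_\ell$.

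\begin{corollary}\label{eis}
Let $p\ge5$ and $N\ge4$. Then $C_N\otimes\Z_p$ is stable under the $\Z_p$-algebra generated by the $T_\ell$ and $\langle\ell\rangle$ for $\ell\nmid N$. Let $\mathfrak m$ be a maximal ideal of this algebra containing all $T_\ell-\ell-\langle\ell\rangle$. Then $((H_N/C_N)\otimes\Z_p)_{\mathfrak m}=0$, unless $p\mid N$ and $\langle n\rangle\equiv n^2\bmod\mathfrak m$ for all $n\in G_N$.
\end{corollary}

Finally, let $g_u=g_{0,u/N}\in\mathcal O(Y_1(N))^\times\otimes\Z[\frac1{6N}]$ be the Siegel unit, with $g_0=1$. By \cite[Theorems 3.1 and 3.3, Remark 3.4]{B}, the rule $[u:v]\mapsto\{g_u,g_v\}$ defines a homomorphism
\[
z_N\colon H_N\to K_2(Y_1(N))\otimes\Z[\tfrac1{6N}].
\]
For $u\neq0$, the element $g_u^{c^2}/g_{cu}$ is the image of a true unit ${}_cg_u$ on $Y_1(N)_{/\Z[1/N]}$ \cite[\S1]{K}.

\begin{corollary}\label{zeta}
If $24\nmid N$, every element of $z_N(S_N)$ is a $\Z$-linear combination of symbols $\{{}_cg_u,{}_dg_v\}$, and so comes from $K_2(Y_1(N)_{/\Z[1/N]})$. If $24\mid N$, the same holds for $2z_N(S_N)$.
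\end{corollary}

This concerns the values of $z_N$. We make no claim about relations in the $6N$-power torsion of $K_2$.

The main work is Theorem \ref{main}(a). We dualize it into a system of functional equations over $\Zh$, which we solve in \S\ref{large} for $p\ge5$ and in \S\ref{small} for $p=2,3$. The results above are deduced in \S\ref{end}.

\section{The dual problem}

Fix a prime $p$ and put $A=\Q_p/\Z_p$. The ring $\Zh=\prod_\ell\Z_\ell$ acts on $A$ through $\Z_p$. We write $u_\ell$ for the $\ell$-component of $u\in\Zh$, and regard $\Z_\ell^\times$ as a subgroup of $\Zh^\times$. Let $V=\varprojlim V_N$.

A \emph{symbol} is a locally constant function $f\colon V\to A$ satisfying the relations \eqref{manin}. It has \emph{level} $N$ if it factors through $V_N$; it is then the same thing as a homomorphism $H_N\to A$. We use the three-term relation in the two equivalent forms
\begin{gather}
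f(u,v)+f(v,w)+f(w,u)=0\qquad(u+v+w=0),\label{cyc}\\
f(u,w)-f(u+w,w)=f(u,u+w).\label{step}
\end{gather}
Taking $w=0$ in \eqref{step} gives $f(u,u)=0$, and hence $f(u,-u)=0$, for every unit $u$.

A \emph{cusp function} is a locally constant $\phi\colon V\to A$ with $\phi(u,v)=\phi(u+v,v)=\phi(-u,-v)$. It defines a symbol $\delta\phi(u,v)=\phi(u,v)-\phi(-v,u)$. Such symbols are called \emph{boundaries}.

A function $f$ on $V$ is \emph{admissible} if
\begin{equation}\label{adm}
c^2d^2f(u,v)-c^2f(u,dv)-d^2f(cu,v)+f(cu,dv)=0
\end{equation}
for all $c,d\in\Zh^\times$. A homomorphism $H_N/C_N\to A$ is an admissible symbol. Indeed, it is killed by some $p^k$, and we can approximate $c,d$ by integers modulo $6Np^k$.

Call a function $F$ \emph{homogeneous} in $u$ if $F(cu)=c^2F(u)$ for all $c\in\Zh^\times$. Put $m=8$ if $p=2$, $m=3$ if $p=3$, and $m=1$ if $p\ge5$. An admissible $f$ has the following properties, and the same properties with the variables interchanged.
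\begin{enumerate}
\item[(A1)] For each $d\in\Zh^\times$, the function $f(u,dv)-d^2f(u,v)$ is homogeneous in $u$.
\item[(A2)] For fixed $(u,v)$ we have $f(cu,dv)=c^2\beta(d)+d^2\alpha(c)$, where $\beta(d)=f(u,dv)$ and $\alpha(c)=f(cu,v)-c^2f(u,v)$.
\item[(A3)] If $v_p=0$, then $mf(u,v)$ is homogeneous in $u$.
\end{enumerate}
The first two restate \eqref{adm}. For the third, take $d=2\in\Z_p^\times$ in (A1), or $d=3\in\Z_2^\times$ if $p=2$.

\begin{lemma}\label{descent}
A symbol of level $N$ which is a boundary vanishes on $S_N$.
\end{lemma}

\begin{proof}
Write $f=\delta\phi$, where $\phi$ factors through $V_{N'}$ and $N\mid N'$. Then $f$ kills the image of $S_{N'}$ in $S_N$. Work in $\mathrm{PSL}_2(\Z)$. The kernel of $\Gamma_1(N)\twoheadrightarrow S_N\to A$ contains $\Gamma_1(N')$ and all parabolic elements of $\Gamma_1(N)$. By the Fricke--Wohlfahrt theorem \cite{W}, a congruence subgroup containing all conjugates of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ contains $\Gamma(N)$. Since $\Gamma(N)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $\Gamma_1(N)$, the kernel is everything.
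\end{proof}

For a prime $\ell$, call $(u,v)$ \emph{$\ell$-generic} if $u_\ell$ and $v_\ell$ are both units.

\begin{lemma}\label{generic}
A symbol which vanishes on all $\ell$-generic pairs is a boundary.
\end{lemma}

\begin{proof}
Put $\phi(u,v)=f(u,v)$ if $\ell\mid v$, and $\phi(u,v)=0$ otherwise. By \eqref{step} this is a cusp function, and $\delta\phi=f$.
\end{proof}

\subsection*{The exceptional symbol}

Let $p=2$. For $k=8,12$, let $\eps_k\colon G_{24}\to\frac12\Z/\Z\subset A$ be the homomorphism whose kernel consists of the $n\equiv\pm1\bmod k$. For $w\in\Z/24$, put $\eta_w=\eps_{12}$ if $\gcd(w,24)=2$, put $\eta_w=\eps_8$ if $\gcd(w,24)=3$, and put $\eta_w=0$ otherwise. Define $\xi$ on $V_{24}$ by
\[
\xi(u,v)=\begin{cases}\eta_v(u)&\text{if $u$ is a unit},\\ \eta_u(v)&\text{if $v$ is a unit},\\ (\eta_u+\eta_v)(u+v)&\text{otherwise.}\end{cases}
\]
It vanishes on pairs of units. In the last case one entry is even and the other is divisible by $3$, so $u\pm v$ are units.

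\begin{lemma}\label{xi}
The function $\xi$ is an admissible symbol.
\end{lemma}

\begin{proof}
Clearly $\xi$ is symmetric. It is also even in each variable. Only the last case needs checking, say with $u$ even and $3\mid v$. Then $(u+v)(u-v)$ is $-5$ if $u\equiv2\bmod4$, and is $7$ if $4\mid u$. In both cases $\eta_u+\eta_v$ kills it. Since $2\xi=0$, the two-term relations follow.

In a triple as in \eqref{cyc}, exactly one entry is even and at most one is divisible by $3$. So some entry is a unit. If $w$ is the only unit, \eqref{cyc} is the definition of $\xi(u,v)$. If $u,v$ are units, we need $\eta_w(u)=\eta_w(v)$. This is trivial unless $\gcd(w,24)=2$, and then $u\equiv v\bmod12$.

For admissibility, it suffices that on each orbit of $G_{24}\times G_{24}$ the function $\xi$ be a function of $u$ plus a function of $v$. This is clear in the first two cases. In the last, with $u$ even, we have $u+v\equiv u\bmod3$. Modulo $8$ we have $u+v\equiv(u+1)v$ if $4\mid u$, and $u+v\equiv(u-1)(v+2)$ otherwise. So $u+v$ is a unit depending on $u$ times a unit depending on $v$.
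\end{proof}

The next two sections prove the following classification.

\begin{theorem}\label{class}
If $p$ is odd, every admissible symbol is a boundary. If $p=2$, every admissible symbol is a boundary or the sum of $\xi$ and a boundary.
\end{theorem}

\section{The primes $p\ge5$}\label{large}

In this section $p\ge5$. For $g\colon\Z_p^\times\to A$ put $\Delta_g(x,y)=x^2g(y)-y^2g(x)$.

\begin{lemma}\label{three}
Let $g_1,g_2,g_3\colon\Z_p^\times\to A$ be even, locally constant, and zero at $1$ and $2$. Suppose that
\[
\Delta_{g_1}(x,y)+\Delta_{g_2}(y,z)+\Delta_{g_3}(z,x)=0
\]
for all units with $x+y+z=0$. Then $g_1=g_2=g_3=0$.
\end{lemma}

\begin{proof}
Interchanging $x$ and $y$ gives the same equation with $g_2$ and $g_3$ interchanged. So $g=g_2-g_3$ satisfies $\Delta_g(y,z)=\Delta_g(z,x)$. Permuting the variables cyclically, both sides equal $\Delta_g(x,y)$. The identity
\[
z^2\Delta_g(x,y)+x^2\Delta_g(y,z)+y^2\Delta_g(z,x)=0
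\]
with $x=1$ now gives $2(1+y+y^2)g(y)=0$ whenever $1+y$ is a unit. For each unit $y$, at least one of $(1+y)(1+y+y^2)$ and $(1-y)(1-y+y^2)$ is a unit. As $g$ is even, $g=0$. By cyclic symmetry the three $g_i$ equal a single function $h$.

The equation now reads
\[
(z^2-y^2)h(x)+(x^2-z^2)h(y)+(y^2-x^2)h(z)=0.
\]
So if $h(x)=h(y)=0$ and $x\not\equiv\pm y\bmod p$, then $h(x+y)=0$. Let $n\ge3$ be prime to $p$. Write $n=(n-j)+j$, with $j=2$ if $n\equiv1$, with $j=3$ if $n\equiv2$, and with $j=1$ otherwise. Then $n-j\not\equiv0,\pm j\bmod p$, so $h(n)=0$ by induction. By density, $h=0$.
\end{proof}

\begin{proposition}\label{p5}
A symbol satisfying \eqref{adm} for all $c,d\in\Z_p^\times$ is a boundary.
\end{proposition}

\begin{proof}
Properties (A1)--(A3) hold with $\Z_p^\times$ in place of $\Zh^\times$. Write $u=(a,x)$ and $v=(b,y)$, with $a,b\in\prod_{\ell\ne p}\Z_\ell$ and $x,y\in\Z_p^\times$. Put $f_{a,b}(x,y)=f(u,v)$. By (A2),
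\[
f_{a,b}(x,y)=x^2\beta(y)+y^2\alpha(x).
\]
If $y=-x$, apply (A3) to both terms on the right of $f(u,v)=f(u,u+v)+f(u+v,v)$. This gives $f_{a,b}(x,-x)=x^2f_{a,b}(1,-1)$. The two-term relation then gives $f_{a,b}(x,x)=x^2f_{a,b}(1,1)$.

Thus $\beta(x)+\alpha(x)$ and $\beta(-x)+\alpha(x)$ are constant. Their difference is constant and odd, so $\beta$ is even. Subtracting a suitable combination of $1$ and $x^2$ from $\beta$, we obtain
\[
f_{a,b}(x,y)=x^2\lambda_{a,b}+y^2\mu_{a,b}+\Delta_{g_{a,b}}(x,y),
\]
with $g_{a,b}$ even and zero at $1$ and $2$. The coefficients $\lambda_{a,b}$ and $\mu_{a,b}$ are determined by $f_{a,b}(1,1)$ and $f_{a,b}(1,2)$, so they are locally constant in $(a,b)$.

Let $a+b+e=0$. Apply \eqref{cyc} with $p$-components the three permutations of $(1,1,-2)$. The $\Delta$-terms vanish, and the matrix with rows $(4,1,1)$, $(1,4,1)$, $(1,1,4)$ has determinant $54$. Hence $\mu_{a,b}+\lambda_{b,e}=0$, and likewise cyclically. The quadratic terms therefore cancel in \eqref{cyc} for all unit triples, and Lemma \ref{three} gives $g_{a,b}=0$.

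The two-term relations give $\mu_{-a,-b}=\mu_{a,b}$ and $\lambda_{a,b}=-\mu_{-b,a}$. So $\mu_{a,b}=-\lambda_{b,e}=\mu_{a+b,b}$. Thus $\phi(u,v)=v_p^2\mu_{a,b}$ is a cusp function on $V$, and $f=\delta\phi$ on $p$-generic pairs. Apply Lemma \ref{generic}.
\end{proof}

\section{The primes $2$ and $3$}\label{small}

In this section $p\in\{2,3\}$, and $f$ is an admissible symbol.

\subsection{Removing the other primes from the level}

We need a form of Pexider's equation.

\begin{lemma}\label{pexider}
Let $\ell\ge5$ be prime, and let $B_1,B_2,B_3\colon\Z_\ell^\times\to A$ be locally constant. If $B_1(x)+B_2(y)+B_3(z)$ is constant on unit triples with $x+y+z=0$, then each $B_i$ is constant.
\end{lemma}

\begin{proof}
For $t=1,2$ we have $B_1(x+t)-B_1(x)=B_2(y)-B_2(y-t)$ whenever $x,x+t,y,y-t,x+y$ are units. Given two values $x,x'$, we can choose $y\not\equiv0,t,-x,-x'\bmod\ell$. So $B_1(x+t)-B_1(x)$ is a constant $\lambda_t$. Using $1,2,3$ we get $\lambda_2=2\lambda_1$. Hence $B_1(n)=B_1(1)+(n-1)\lambda_1$ for all positive $n$ prime to $\ell$. Taking $n=1+\ell^s$ with $s$ large gives $\lambda_1=0$. The same argument applies to $B_2$ and $B_3$.
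\end{proof}

\begin{lemma}\label{remove}
The symbol $f$ is the sum of a boundary and an admissible symbol of level $2^i3^j$ for some $i,j$.
\end{lemma}

\begin{proof}
Let $f$ have level $M\ell^s$, with $\ell\ge5$, $\ell\nmid M$ and $6\mid M$. By induction it suffices to reduce the level to $M$. For $(a,b)\in V_M$ and $x,y\in\Z_\ell^\times$ put
\[
\beta(a,b;y)=f((a,x),(b,y))-f((a,x),(b,1)).
\]
By (A1) this is independent of $x$ and homogeneous in $a$. By the two-term relation,
\[
f((a,x),(b,y))=f((a,1),(b,1))+\beta(a,b;y)-\beta(-b,a;x).
\]
In \eqref{cyc}, the terms depending on $y$ are $\beta(a,b;y)-\beta(a+b,b;y)$. This is constant by Lemma \ref{pexider}, and it vanishes at $y=1$. So $\beta$ is invariant under $a\mapsto a+b$.

We must still correct $\beta$ for signs. Put $\epsilon(a,b)=\beta(a,b;-1)$. Then
\[
\beta(-a,-b;-y)=\beta(a,b;y)-\epsilon(a,b),\qquad \epsilon(-a,-b)=-\epsilon(a,b).
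\]
Choose one element from each pair $\{b,-b\}\subset\Z/M$ with $2b\ne0$. Let $\Sigma\subset V_M$ consist of the $(a,b)$ such that either $b$ is a chosen element, or $2b=0$ and $a\equiv1\bmod3$. As $2b=0$ implies $3\mid b$, the set $\Sigma$ is stable under $a\mapsto a+b$, and $V_M=\Sigma\sqcup-\Sigma$. So $\sigma=-\epsilon\mathbf 1_\Sigma$ satisfies $\sigma(-a,-b)=\sigma(a,b)+\epsilon(a,b)$.

The function $\sigma$ is admissible. Where $2b\neq0$, it is homogeneous in $a$. Where $2b=0$, we have $\epsilon(a,b)=\epsilon(-a,b)=-\epsilon(a,b)$, and $db=b$ for all units $d$. So there $\sigma$ is homogeneous in $b$.

Define $\phi=\beta(a,b;y)+\sigma(a,b)$ on pairs with $\ell\nmid v$, and $\phi=0$ on the others. This is a cusp function. On $\ell$-generic pairs, $f-\delta\phi$ equals the admissible function
\[
\bar f(a,b)=f((a,1),(b,1))-\sigma(a,b)+\sigma(-b,a).
\]
Each Manin relation at level $M$ lifts to $\ell$-generic pairs; for \eqref{cyc}, use $\ell$-components $(1,1,-2)$. So $\bar f$ is a symbol of level $M$, and $f-\bar f$ is a boundary by Lemma \ref{generic}.
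\end{proof}

From now on we may regard $f$ as a function on unimodular pairs in $\Z_2\times\Z_3$. We write elements of this ring as $u=(u_2,u_3)$.

\subsection{Pairs of units}

\begin{lemma}\label{units}
After subtracting an admissible boundary of level $2^i3^j$, we may assume that $f$ vanishes on pairs of units.
\end{lemma}

\begin{proof}
By (A2) and $f(u,\pm u)=0$, there is an even function $g$ with $f(u,v)=u^2g(v)-v^2g(u)$ for all units $u,v$. If $u_p=v_p$, then \eqref{step} with $w=v-u$, together with (A3), gives $mf(u,v)=0$. So $G=mg$ is a function of $u_p$ alone.

Put $k=2$ if $p=3$, and $k=3$ if $p=2$. Subtracting $\lambda+u^2\mu$ from $g$, with $\lambda,\mu\in A$, changes $f$ by the admissible boundary $(u^2-v^2)\lambda$. Since $A$ is divisible, we can in this way arrange that $G(1)=G(k)=0$. We claim that then $G=0$.

Let $w$ have $p$-component $p$ and other component $0$. By (A1) with $d=k\in\Z_p^\times$, there is a constant $\rho$ with $f(u,kw)-k^2f(u,w)=u^2\rho$ for all units $u$. By \eqref{step},
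\[
f(u,u+kw)-k^2\sum_{j=0}^{k-1}f(u+jw,u+(j+1)w)=\bigl(u^2-(u+kw)^2\bigr)\rho .
\]
Put $u_p=n-3$, and substitute the expression for $f$ in terms of $g$.

For $p=3$ we obtain, for $n\in\Z_3^\times$,
\[
-(n-1)(n+3)G(n+3)+(n+1)(n-3)G(n-3)+16nG(n)=-12n\rho .
\]
Taking $n=1$ gives $12\rho=0$. For $n\equiv1\bmod3$ the coefficient of $G(n-3)$ is a unit. So $G$ vanishes at $1,-2,-5,\dots$, and $G=0$ by density and evenness.

For $p=2$ we obtain, for $n\in2\Z_2$,
\[
-n(n+3)G(n+3)+n(n-3)G(n-3)+9(n-1)G(n-1)+9(n+1)G(n+1)=-12n\rho .
\]
If $G\ne0$, multiply $G$ and $\rho$ by a power of $2$ so that $G\ne0$ and $2G=0$. The equation becomes $G(n-1)+G(n+1)=-12n\rho$. Taking $n=2$ gives $24\rho=0$. So $G$ is constant, hence zero, a contradiction.

Thus $mg=0$, and $f(u,v)=g(v)-g(u)$ on units. Put $\phi(u,v)=g(v)$ if $v$ is a unit, and $\phi(u,v)=0$ otherwise. This cusp function is homogeneous in $u$, so $\delta\phi$ is admissible. Subtract it.
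\end{proof}

\subsection{Dependence on the $3$-adic component}

Assume from now on that $f$ vanishes on pairs of units. Put $W=2\Z_2\times\Z_3^\times$. In this subsection $u$ is a unit and $w\in W$. By \eqref{step},
\begin{equation}\label{link}
f(u+w,w)=f(u,w)\qquad\text{if }u_3\equiv w_3\bmod3 .
\end{equation}

\begin{lemma}\label{mod3}
The value $f(u,w)$ depends on $u_3$ only modulo $3$.
\end{lemma}

\begin{proof}
Put $K=1+3\Z_3$ if $p=2$, and $K=\Z_2^\times$ if $p=3$. Finite quotients of $K$ have order prime to $p$, so we can form the average $f^0(u,w)$ of $f(cu,w)$ over $c\in K$. The orbit $Ku$ is an additive coset of $0\times3\Z_3$, respectively of $2\Z_2\times0$. Therefore $f^0$ and $f^1=f-f^0$ both satisfy \eqref{link}.

By (A1), $f^1$ is homogeneous in $w$. Fix $t\in2\Z_2$ and put $\kappa(u)=f^1(u,(t,1))$. For $a,a'\in\Z_3^\times$ with $a'\equiv-a\bmod3$, relation \eqref{link} with $w=(t,a'-a)$ gives $\kappa(x,a)=\kappa(x+t,a')$. This proves the assertion for $f^1$. If $p=2$, it is obvious for $f^0$.

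Let $p=3$. Taking $c=d=-1$ in \eqref{adm} shows that $f$ is even in each variable. Also $f^0$ is independent of $u_2$. It therefore suffices to show that
\[
F(a,e)=f^0((1,a),(t,e)),\qquad a,e\in1+3\Z_3,
\]
is independent of $a$. By (A2) we can write $F(a,e)=a^2e\,h(e)-e^2j(a)$. By \eqref{link} and evenness, $F(a,e)=F(b,e)$ when $a+b+e=0$. This is a mean-value equation of Acz\'el's type:
\[
(b-a)h(-a-b)=j(a)-j(b)\qquad(a,b\in1+3\Z_3).
\]
Comparing $(a,b)=(n-3,n)$, $(n,n+3)$ and $(n-3,n+3)$ shows that the second differences of $3h$ with step $3$ vanish. As $A$ is divisible, $h(e)=\lambda+e\mu+h_0(e)$ with $3h_0=0$. Then $j(a)=-a\lambda+a^2\mu+\nu$ for a constant $\nu$, and
\[
F(a,e)=ae(a+e)\lambda+h_0(e)-e^2\nu .
\]
If $u_3=w_3$, then $v=u-w$ has $v_3=0$, and $f(u,w)=f(v,w)-f(v,u)$. By (A3) and averaging, $3F(a,a)=3a^2F(1,1)$. This says $6a^2(a-1)\lambda=0$, so $9\lambda=0$. Since $ae(a+e)\equiv2\bmod9$, the function $F$ is independent of $a$.
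\end{proof}

\subsection{The last obstruction}

For $x\in\Z_2^\times$, $t\in2\Z_2$ and $y\in\Z_2$, put
\[
P(x,t)=f((x,1),(t,1)),\qquad R(x,y)=f((x,0),(y,1)).
\]
By Lemma \ref{mod3} and \eqref{link}, we have $f((x,-1),(t,1))=f((x,2),(t,1))=P(x-t,t)$. Hence
\[
O(x,t):=P(x,t)-P(x-t,t)=f((x,1),(t,1))-f((x,-1),(t,1)).
\]
By (A1), the difference $f((x,1),w)-f((x,-1),w)$ is homogeneous in $w$. In particular $O(x,-t)=O(x,t)$.

Apply \eqref{step} with $w=(t,1)$, first to $u=(x,0)$ and then to $u=(x-t,-1)$. This gives
\begin{align}
R(x,t)&=R(x,t+x)+P(x+t,t),\label{b1}\\
R(x,t)&=R(x,t-x)+P(x-2t,t).\notag
\end{align}
Therefore $T(x,t):=R(x,t+x)-R(x,t-x)$ satisfies
\begin{equation}\label{T}
T(x,t)=P(x-2t,t)-P(x+t,t)=-O(x-t,t)-O(x,t)-O(x+t,t).
\end{equation}

\begin{lemma}\label{T0}
We have $2T=0$. If $T=0$, then $f$ is a boundary.
\end{lemma}

\begin{proof}
Let $y$ be odd. By (A1), $R(x,y)-R(x,-y)$ is homogeneous in $x$. It vanishes at $x=y$, by \eqref{T} with $t=0$. So $R(x,y)=R(x,-y)$, and $T$ is odd in $t$. But the right side of \eqref{T} is even in $t$. Thus $2T=0$.

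Suppose $T=0$. Then $P(\cdot,t)$ has period $3t$. Being locally constant on $\Z_2^\times$, it also has period $t$, so $O=0$. By homogeneity in $w$ and Lemma \ref{mod3}, $f(u,w)$ is independent of $u_3$ for all units $u$ and all $w\in W$. By \eqref{link}, it is also invariant under $u_2\mapsto u_2+w_2$.

Put $\phi(u,w)=f((u_2,1),w)$ for $w\in W$, and $\phi(u,w)=0$ otherwise. This is a cusp function, and $f=\delta\phi$ on $3$-generic pairs. Apply Lemma \ref{generic}.
\end{proof}

This proves Theorem \ref{class} for $p=3$. For $p=2$ one more step is needed.

\begin{lemma}\label{T12}
Let $p=2$. If $T(1,2)=0$, then $T=0$.
\end{lemma}

\begin{proof}
We first show that $T(x,2)$ is independent of $x$. Put $o(x)=O(x,2)=O(x,-2)$. By (A1) there are constants $\nu,\nu'$ with
\[
P(x,-2)-P(x,2)=x^2\nu,\qquad R(x,2)-R(x,-2)=x^2\nu'.
\]
From $o(x)=P(x,-2)-P(x+2,-2)$ we get
\[
o(x)+o(x+2)=-4(x+1)\nu,\qquad\text{and hence}\qquad o(x+2)-o(x-2)=-8\nu .
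\]
By \eqref{T}, $T(1,2)+T(3,2)=24\nu$. As $2T=0$, it follows that $16\nu=0$. Now subtract the cases $t=2$ and $t=-2$ of \eqref{b1}, using $P(x+t,t)=P(x,t)+o(x+t)$. The result is
\[
x^2(\nu+\nu')=T(x,2)-8\nu .
\]
The right side is killed by $2$, so the left side is independent of $x$. Thus $T(x,2)=T(1,2)=0$.

By (A2), for odd $x,y$ we have $R(x,y)=x^2r(y)+y^2s(x)$, where $r(y)=R(1,y)$ is even and $s(1)=0$. So
\[
T(x,t)=x^2\bigl(r(x+t)-r(x-t)\bigr)+4xt\,s(x).
\]
Since $T(1,t)=r(t+1)-r(t-1)$ is killed by $2$, the function $2r$ is constant. By \eqref{b1}, $R(x,x)=R(x,0)-P(x,0)$. Then (A3) shows that $8(r+s)$ is constant, so $8s=0$. Hence $T(x,t)=r(x+t)-r(x-t)$. The vanishing of $T(x,2)$ says that $r$ has period $4$. Being even, $r$ is constant, and $T=0$.
\end{proof}

The symbol $\xi$ is admissible and vanishes on pairs of units. Its value of $T(1,2)=R(1,3)-R(1,1)$ is $\eps_8(3)=\frac12$. So one of $f$ and $f-\xi$ has $T(1,2)=0$, and that one is a boundary by Lemmas \ref{T0} and \ref{T12}. This completes the proof of Theorem \ref{class}.

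\section{Proofs of the main results}\label{end}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For $k\in\{2,3\}$ and $n\in\Zh^\times$ with $n\equiv1\bmod k$, the chain
\[
\gamma_{n,k}=[1:k]-[n:k]-[1:n]
\]
is killed by $\partial$ at every level. So all boundaries vanish on it, whereas $\xi(\gamma_{n,k})=\eta_k(n)$. This value is $\frac12$ in each of the following two cases:
\[
k=2,\ \ n=-1\in\Z_3^\times;\qquad\qquad k=3,\ \ n=5\in\Z_2^\times .
\]
Every homomorphism $E_N\to\Q_p/\Z_p$ extends to $H_N/C_N$, so it comes from an admissible symbol $f$ of level $N$. For odd $p$ it is zero, by Theorem \ref{class} and Lemma \ref{descent}. Let $p=2$.

If $24\mid N$, then $\xi$ defines a homomorphism on $H_N/C_N$ which is nonzero on $S_N$. By the same two results, $f|_{S_N}$ is $0$ or $\xi|_{S_N}$. So $|E_N|=2$.

If $24\nmid N$, then $3\nmid N$ or $8\nmid N$, so one of the two choices above has $n\equiv1\bmod N$. For that choice, $f(\gamma_{n,k})=-f(1,1)=0$. Hence $f-\xi$ is not a boundary. So $f$ is one, and $E_N=0$.
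\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
It suffices to show that $\partial C_N=D_N^0\cap\nabla D_N$ and $\deg\nabla D_N=576\Z$. We have
\[
\partial\,{}_{c,d}[u:v]=\nabla_{c,d}(u|v)-\nabla_{d,c}(-v|u).
\]
Work in $\nabla D_N/\partial C_N$. The graph whose vertices are the cusps and whose edges are the Manin symbols is connected, and it has the loop $[1:1]$. So the class $\kappa(c,d)$ of $\nabla_{c,d}(u|v)$ is independent of the cusp, and is symmetric in $c$ and $d$.

The integers $q_c=(c^2-1)/24$ have greatest common divisor $1$. Choose integers $r_c$, almost all zero, with $\sum r_cq_c=1$. Since
\[
\nabla_{c,d}(0|1)=24q_c\bigl(d^2(0|1)-(0|d)\bigr),
\]
we have $\kappa(c,d)=q_c\sum_{c'}r_{c'}\kappa(c',d)$. By symmetry, $\kappa(c,d)=q_cq_d\kappa_0$, where $\kappa_0=\sum r_{c'}r_{d'}\kappa(c',d')$. Thus $\nabla D_N/\partial C_N$ is generated by $\kappa_0$, which has degree $24^2=576$. Both claims follow.
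\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For $ab=N$, the map $(u|v)\mapsto(u\bmod a,\ v/a\bmod b)$ identifies the cusps having $\gcd(v,N)=a$ with $(G_a\times G_b)/\{\pm1\}$. Let $D_{a,b}$ be their span, so that $D_N=\bigoplus D_{a,b}$.

Let $J_a\subset\Z[G_a]$ be the span of the elements $c^2-[c]$, for $c>1$ prime to $6N$. For such $c$, the class of $c^2$ modulo $w_a$ depends only on $c$ modulo $a$. By the Chinese remainder theorem, $w_a$ is the greatest common divisor of the $c^2-1$ with $c\equiv1\bmod a$. So $J_a$ is the kernel of the ring homomorphism $\Z[G_a]\to\Z/w_a$ given by $[c]\mapsto c^2$. Hence $\nabla D_{a,b}$ is the image of $J_a\otimes J_b$.

Put $\Lambda_a=\Z[G_a/\{\pm1\}]$, and let $\bar J_a$ be the image of $J_a$. As $1-[-1]\in J_a$, we have $\Lambda_a/\bar J_a\cong\Z/w_a$. So $\Lambda_a$ has a basis $x_1,\dots,x_{n_a}$ such that $w_ax_1,x_2,\dots,x_{n_a}$ is a basis of $\bar J_a$. Therefore
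\[
(\Lambda_a\otimes\Lambda_b)/(\bar J_a\otimes\bar J_b)\cong\Z/w_aw_b\oplus(\Z/w_a)^{n_b-1}\oplus(\Z/w_b)^{n_a-1}.
\]
This group is the quotient of $D_{a,b}/\nabla D_{a,b}$ by the $\Z[G_a\times G_b]$-submodule generated by
\[
\epsilon=(1-[-1])\otimes1=1\otimes(1-[-1]).
\]
The element $\epsilon$ is killed by $J_a$ and by $J_b$, so this submodule is $\Z\epsilon$. Moreover $2\epsilon=(1-[-1])\otimes(1-[-1])=0$.

If $a\le2$ or $b\le2$, then $\epsilon=0$. Otherwise choose a function $\psi_a\colon G_a\to\Z/2$ with $\psi_a(-x)=\psi_a(x)+1$, and similarly $\psi_b$. The map $(x,y)\mapsto\psi_a(x)+\psi_b(y)$ is well defined on $D_{a,b}/\nabla D_{a,b}$ and sends $\epsilon$ to $1$. So $\Z\epsilon$ is a direct summand of order $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $f\colon H_N\to\Q_p/\Z_p$ kill all the ${}_{c,c}[u:v]$. Since $c^2-[c]$ divides $c^{2i}-[c^i]$, equation \eqref{adm} holds for all pairs $(c^i,c^j)$. As $c\equiv1\bmod M$ and the powers of $c$ are dense in $\Z_p^\times$, it holds for all pairs in $\Z_p^\times$. By Proposition \ref{p5} and Lemma \ref{descent}, $f$ kills $S_N$. The theorem follows by duality.
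\end{proof}

\begin{proof}[Proof of Corollary \ref{eigen}]
By Theorem \ref{main}, $\partial$ identifies $(H_N/C_N)\otimes\Z_p$ with $(D_N/\nabla D_N)\otimes\Z_p$. For $b\mid M$ we have $p\nmid w_b$, so $J_b\otimes\Z_p$ is the unit ideal. Hence $D_{N/b,b}$ and $D_{b,N/b}$ each contribute a copy of $\F_p[G_b/\{\pm1\}]$, on which $\langle n\rangle$ acts as $n^2[n]$. Its $\theta$-part is $\mathcal O_\theta/p$ if $\mathfrak f\mid b$, and is zero otherwise.

If $\mathfrak f=M>1$, only $D_{p,M}$ and $D_{M,p}$ contribute. Their contributions are generated by $(1|p)$ and $(1|M)$. Finally, $\partial[1:k]=(1|k)-(0|1)$, and $(0|1)\in D_{1,N}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eis}]
By Theorem \ref{main}, $C_N\otimes\Z_p$ is the preimage of $\nabla D_N\otimes\Z_p$ under $\partial$. On cusps, $T_\ell$ sends $x$ to the sum of the cusps $(x+j)/\ell$, for $0\le j<\ell$, and $\langle\ell\rangle(\ell x)$. Representing $(u|v)$ by a fraction with denominator prime to $\ell$, we find
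\[
T_\ell(u|v)=(\ell u|v)+\ell\,(u|\ell v).
\]
This preserves $\nabla D_N$, which proves stability.

Suppose that the localization at $\mathfrak m$ is nonzero. Then $p\mid N$, and some character $(\chi_1,\chi_2)$ of $G_N\times G_N$ with values in $\overline{\F}_p^\times$ occurs in the reduction of $(D_N/\nabla D_N)\otimes\Z_p$ modulo $\mathfrak m$. The product $\chi_1\chi_2$ is even, and $(c^2-\chi_1(c))(d^2-\chi_2(d))=0$ for all $c,d$. So one of the $\chi_i$ is $\omega^2$, and both are even. By Dirichlet's theorem,
\[
\chi_1(n)+n\chi_2(n)=n+\chi_1\chi_2(n)\qquad\text{for all }n\in G_N.
\]
Taking odd parts gives $\chi_2=1$. As $\omega^2\ne1$, we get $\chi_1=\omega^2$. So $\langle n\rangle\equiv n^2\bmod\mathfrak m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeta}]
By bilinearity, $z_N({}_{c,d}[u:v])$ equals $\{{}_cg_u,{}_dg_v\}$ if $u,v\neq0$, and is zero otherwise. Apply Theorem \ref{main}(a).
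\end{proof}

\begin{remark}
The paper \cite{FKS} also considers the span $H_N^\circ$ of the $[u:v]$ with $u,v\ne0$, and the span $C_N^\circ$ of the corresponding $(c,d)$-symbols. Let $Z$ be the span of the $[u:0]$. The composite $H_N\to D_N\to D_{N,1}$ kills $H_N^\circ$ and is an isomorphism on $Z$. So $H_N=H_N^\circ\oplus Z$ and $S_N\subset H_N^\circ$, and each $(c,d)$-symbol lies in one of the two summands. Hence Theorem \ref{main} holds for $H_N^\circ/C_N^\circ$ with the summand $(a,b)=(N,1)$ omitted.
\end{remark}

\begin{thebibliography}{FKS}
\bibitem[B]{B} F.~Brunault, \emph{On the $K_4$ group of modular curves}, arXiv:2009.07614.
\bibitem[FKS]{FKS} T.~Fukaya, K.~Kato and R.~Sharifi, \emph{Modular symbols and the integrality of zeta elements}, Ann. Math. Qu\'ebec \textbf{40} (2016), 377--395. Statements and numbering refer to arXiv:1507.00495.
\bibitem[K]{K} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.
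\bibitem[M]{M} Yu.~I.~Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.
\bibitem[S]{S} R.~Sharifi, \emph{Through the lens of the Eisenstein ideal}, arXiv:2610.04943.
\bibitem[SV]{SV} R.~Sharifi and A.~Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, arXiv:2011.07241.
\bibitem[W]{W} K.~Wohlfahrt, \emph{An extension of F.~Klein's level concept}, Illinois J. Math. \textbf{8} (1964), 529--535.
\bibitem[X]{X} P.~Xu, \emph{Localization and elliptic motivic relations}, arXiv:2608.00300.
\end{thebibliography}

\end{document}
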